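\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\gap}{\mathbf{gap}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sgn}{sgn}

\title[RFIM up to the averaged tree threshold]{Glauber dynamics for random field Ising models up to the averaged tree threshold}
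\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the ferromagnetic random field Ising model on an arbitrary graph with $n$ vertices and maximal degree $\Delta$. For a symmetric unimodal field $h$, we prove that with high probability the Glauber dynamics mixes in polynomial time whenever $\lambda=(\Delta-1)\E\tanh(\beta+h)<1$. Entropy then tensorizes with constant $O(n^\zeta)$, where $\zeta=32\beta\Delta/\log(1/\lambda)$, and the mixing time is $O(n^{1+\zeta}\log n)$. For Gaussian fields this lowers the required standard deviation from order $\beta\Delta^2$ to $\sqrt{2/\pi}\,\beta(\Delta-1)$. For symmetric log-concave fields the threshold is asymptotically sharp as $\Delta\to\infty$, and $\zeta$ is optimal up to a universal factor when $\lambda\le1/2$ and $\beta\Delta$ is large. The result extends to arbitrary independent fields and, with a loss of at most a factor two in the threshold, to couplings of both signs. On graphs of subexponential growth, we show for ferromagnets that weak spatial mixing in expectation alone gives mixing in $n^{1+o(1)}$ steps from every initial state.
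\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a graph with $n\ge2$ vertices and degrees at most $\Delta$, where $\Delta\ge3$. Given $\beta>0$, couplings $J_{uv}\in[-\beta,\beta]$ and independent real random variables $(h_v)_{v\in V}$, the random field Ising model (RFIM) is the random measure
\[
\mu(\sigma)\propto\exp\Big\{\sum_{uv\in E}J_{uv}\sigma_u\sigma_v+\sum_{v\in V}h_v\sigma_v\Big\},\qquad\sigma\in\{-1,1\}^V.
\]
It is ferromagnetic if all $J_{uv}\ge0$, the standard case being $J\equiv\beta$. One step of the Glauber dynamics $P$ picks a uniform vertex and redraws its spin from $\mu$ given all other spins.

For ferromagnets, Mossel and Sly \cite{MS} proved $O(n\log n)$ mixing for every field when $(\Delta-1)\tanh\beta<1$. At zero field this is sharp, as mixing on random regular graphs is exponentially slow when $(\Delta-1)\tanh\beta>1$; see \cite{MS} and its references. A strong random field restores decay of correlations at lower temperatures, but it leaves islands of weak field in which the dynamics is slow. We ask how much disorder is needed for polynomial mixing on all graphs, and what the mixing time then is.

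Helmuth, Lee, Perkins, Ravichandran and Wu \cite{HLPRW} gave a polynomial-time sampler at large disorder, using the self-avoiding walk tree of Weitz \cite{W}. They asked about Markov chains and about more moderate fields. On $\mathbb Z^d$, El Alaoui, Eldan, Gheissari and Piana \cite{EEGP} proved $n^{1+o(1)}$ mixing under strong spatial mixing in expectation, and a weak Poincar\'e inequality under weak spatial mixing. For general graphs, the best result we know is due to Han \cite{Han}, who proved polynomial mixing for $J\equiv\beta$ under a percolation condition on the weak fields. For $\mathcal N(0,s^2)$ fields, that condition requires $s\gtrsim\beta\Delta^2$, and the bound stated in \cite{HLPRW} is $s\gtrsim\beta\Delta^3$. We show that the correct scale is $\beta\Delta$ and identify the leading constant.

Write $\Ent f=\mu[f\log f]-\mu[f]\log\mu[f]$. Let $\Var_S$ and $\Ent_S$ be the variance and entropy conditional on the spins outside $S$, and put
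\[
\cV(g)=\sum_{v\in V}\mu[\Var_vg],\qquad\cD(f)=\sum_{v\in V}\mu[\Ent_vf],\qquad\gap=\inf_g\frac{\cV(g)}{n\Var g}.
\]
As in \cite{Han}, the modified log-Sobolev (MLSI) constant $\rho_{LS}$ is the largest $\rho$ with $\Ent(Pf)\le(1-\rho)\Ent f$ for all $f\ge0$. The total variation mixing time from the worst initial state is $t_{mix}(\eps)$.

\subsection{Polynomial mixing and MLSI below the averaged tree threshold}

The relevant parameter is the influence transmitted through one vertex, averaged over its field.

\begin{assumption}\label{ass}
Let $\psi(y)=\frac12\big(\tanh(y+\beta)-\tanh(y-\beta)\big)$ and $I=[-\beta(\Delta-1),\beta(\Delta-1)]$. Set
\[
\kappa=\max_v\,\sup_{x\in I}\E\,\psi(h_v+x),\qquad\kappa_*=\max_v\,\E\sup_{x\in I}\psi(h_v+x),
\]
\[
\lambda=\begin{cases}(\Delta-1)\kappa&\text{if the model is ferromagnetic},\\(\Delta-1)\min\{2\kappa,\kappa_*\}&\text{otherwise}.\end{cases}
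\]
We assume $\lambda<1$ and write $\zeta=32\beta\Delta/\log(1/\lambda)$.
\end{assumption}

\begin{theorem}\label{main}
There is $C=C(\beta,\Delta)$ such that, under Assumption \ref{ass}, the following holds with probability at least $1-C/n$ over the field. For all $f\ge0$,
\begin{equation}\label{AT}
\Ent f\le Cn^\zeta\,\cD(f).
\end{equation}
Moreover $\gap$ and $\rho_{LS}$ are at least $C^{-1}n^{-1-\zeta}$, and
\[
t_{mix}(\eps)\le Cn^{1+\zeta}\log(n/\eps)\qquad\text{for all }\eps\in(0,1/2].
\]
\end{theorem}

\begin{remark}[Evaluating $\kappa$]\label{eval}
Let $\xi$ be independent of the field, with $\PP(\xi\le x)=(1+\tanh x)/2$. Then $\psi(y)=\PP(|y+\xi|\le\beta)$. If the fields are copies of a symmetric unimodal variable $h$, then $h+\xi$ is symmetric unimodal too, so
\[
\kappa=\PP(|h+\xi|\le\beta)=\E\tanh(\beta+h)\le\PP(|h|\le\beta).
\]
For $h=0$ the assumption is thus the condition of \cite{MS}. For $h\sim\mathcal N(0,s^2)$, it holds at every temperature once $s>\sqrt{2/\pi}\,\beta(\Delta-1)$ in the ferromagnetic case. Twice this value suffices for arbitrary signs.
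\end{remark}

\begin{remark}[Comparison with \cite{Han}]
Theorem 1.2 of \cite{Han} assumes $p_0(\Delta-1)<1$ and $\PP(|h_v|\le K)<p_0/2$, where $\frac12(1-\tanh(K-\beta\Delta))<p_0/4$. It gives $\gap\ge n^{-1-\zeta_0}$ and $t_{mix}(\eps)=O(n^{1+\zeta_0}(\beta\Delta n+\|h\|_1+\log(1/\eps)))$, with
\[
\zeta_0=\frac{16\beta\Delta}{\alpha_*},\qquad e^{2\alpha_*}=\frac1{p_0(\Delta-1)}\Big(\frac{\Delta-2}{(\Delta-1)(1-p_0)}\Big)^{\Delta-2}<\frac1{p_0(\Delta-1)}.
\]
These hypotheses imply $\kappa\le\kappa_*<3p_0/4$. Hence Assumption \ref{ass} holds with $\zeta<\zeta_0$, whatever the signs of the couplings. Theorem \ref{main} therefore contains that result and removes a factor of order at least $n/\log n$ from its mixing time. It also proves the MLSI for unbounded fields, as was expected in \cite[Remark 1.6]{Han}, and with the same exponent as the spectral gap.
\end{remark}

\subsection{Sharpness of the threshold and of the exponent}

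\begin{theorem}\label{lower}
Let $J\equiv\beta$ and let the fields be copies of a symmetric log-concave variable $h$, so that $\lambda=(\Delta-1)\E\tanh(\beta+h)$.
\begin{enumerate}
\item For each $\eps\in(0,1]$ there are $\Delta_0$ and $c>0$, depending only on $\eps$, with the following property. If $\Delta\ge\Delta_0$ and $\lambda\ge1+\eps$, then for all large even $n$ there is a $\Delta$-regular graph on $n$ vertices with $t_{mix}(1/4)\ge e^{cn}$ with probability $1-o(1)$.
\item If $\beta\Delta\ge120$ and $\lambda\le1/2$, then for all large $n$ there is a graph on $n$ vertices of maximal degree $\Delta$ with $\gap\le n^{-1-10^{-5}\zeta}$ with probability $1-o(1)$.
\end{enumerate}
\end{theorem}

For fixed $\beta$ and Gaussian fields with $s=a\beta\Delta$, we have $\lambda\to\sqrt{2/\pi}/a$ as $\Delta\to\infty$. So the constant $\sqrt{2/\pi}$ cannot be improved. Part (2) shows that the lattice bound $n^{1+o(1)}$ fails on general graphs.

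\begin{remark}
Two questions remain. For a fixed degree and a fixed nondegenerate field law, we do not determine the exact threshold, for which uniqueness on the $\Delta$-regular tree is a natural candidate. We also do not know whether the factor $2$ is needed for signed couplings.
\end{remark}

\subsection{Almost linear mixing under WSM and subexponential growth}

On graphs of subexponential growth we can treat the whole regime of exponential decay of correlations. Let $B_r(v)$ be the ball of radius $r$ about $v$. Let $\mu_A^\pm$ be $\mu$ conditioned on all spins outside $A$ being $\pm1$.

\begin{definition}
Put $d_r(v)=\mu^+_{B_r(v)}(\sigma_v=1)-\mu^-_{B_r(v)}(\sigma_v=1)$. Weak spatial mixing $\operatorname{WSM}(C_0)$ means that $\E\,d_r(v)\le C_0e^{-r/C_0}$ for all $v$ and all $r\ge1$.
\end{definition}

\begin{theorem}\label{wsm}
Suppose that the model is ferromagnetic and satisfies $\operatorname{WSM}(C_0)$. Suppose also that $|B_r(v)|\le\Gamma(r)$ for all $v,r$, where $\log\Gamma(r)=o(r)$. For every $\eps>0$ there is $C=C(\eps,\beta,\Gamma,C_0)$ such that, with probability at least $1-C/n$,
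\[
t_{mix}(1/4)\le Cn^{1+\eps}.
\]
\end{theorem}

Under WSM, a weak Poincar\'e inequality was proved in \cite{EEGP} on $\mathbb Z^d$, and in \cite{Han} for stretched-exponential growth. Their samplers also need WSM along a sequence of subgraphs. Theorem \ref{wsm} applies, for example, to the Gaussian RFIM on the two-dimensional torus at every temperature and every positive variance, where WSM is known from \cite{DX,AHP}.

\subsection{Overview of the proof}

A small spectral gap produces a measure $\nu=f\mu$ that is far from $\mu$ but is almost unchanged by resampling any $O(\log n)$ spins. We show that such a measure nearly obeys Weitz's recursion to logarithmic depth. If the recursion forgets its boundary values, then $\nu$ and $\mu$ have nearly the same marginals, and this leads to a contradiction. Almost stationary measures were studied in \cite{LMRRW}. Blanca, Gheissari, Park and Zhang \cite{BGPZ} used them to prove mixing for the Potts model without strong spatial mixing. The new step here is the stability of Weitz's recursion for these measures.

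The argument needs decay only with no pinning, for ferromagnets, or under pinnings drawn from $\mu$, in general. We can therefore integrate the fields one at a time along each self-avoiding walk, with the supremum over cavity fields outside the expectation. This gains a factor of order $\Delta$ over the percolation argument in \cite{Han}, which allows the neighbours of a vertex to cancel its field.

For Theorem \ref{wsm} we replace the recursion by cluster swapping \cite{S,AHP}. Clusters are swapped one site at a time along an order with small cuts, a device also used by Galanis and \v Stefankovi\v c \cite{GS}. The last step adapts an argument of Martinelli and Olivieri \cite{MO}. A different route from weak Poincar\'e inequalities to worst-case mixing, through censoring, appears in \cite{GG}.

\subsection{Notation and standard facts}

We identify $V$ with $\{1,\dots,n\}$, set $J_{uv}=0$ for non-edges, and write $b=\beta\Delta$. In Sections \ref{sec2}--\ref{sec4}, constants $C$ depend only on $\beta$ and $\Delta$. For a pinning $\tau\in\{-1,1\}^\Lambda$, we write $\mu(\tau)$ for its probability and $\mu^\tau$ for the conditional law. The conditional expectation of $f$ given the spins outside $S$ is $f_S$. The norm $\|\cdot\|_1$ is that of $L^1$ of the Ising measure under discussion. A density is a function $f\ge0$ of mean one.

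\begin{fact}\label{basic}
The following hold for $\mu$ and for every $\mu^\tau$, for all $f\ge0$, $g$ and $S$.
\begin{enumerate}
\item[(a)] $\Var_S\sqrt f\le\Ent_Sf$.
\item[(b)] $\|f-f_S\|_1^2\le8\mu[f]\,\mu[\Var_S\sqrt f]$.
\item[(c)] $\mu[\Var_Sg]\le e^{b|S|}\sum_{u\in S}\mu[\Var_ug]$.
\item[(d)] Conditionally on a sequence of update sites that includes every vertex, the law of the Glauber dynamics has density at most $e^{4bn}$, from any initial state.
\end{enumerate}
\end{fact}

\begin{proof}
Part (a) follows from $\log x\ge2(1-x^{-1/2})$. For (b), let $f'$ be the value of $f$ after resampling $S$, and apply Cauchy--Schwarz to $|f-f'|=|\sqrt f-\sqrt{f'}|(\sqrt f+\sqrt{f'})$.

For (c), the conditional law on $S$ is a product measure times a weight whose maximum is at most $e^{b|S|}$ times its minimum. The claim follows from the Efron--Stein inequality and the Holley--Stroock comparison.

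For (d), any two conditional probabilities of $\{\sigma_v=s\}$ given other spins differ by a factor at most $e^{4b}$. Looking at the last update of each vertex, the probability of ending at $\sigma$ is at most $\prod_ve^{4b}\mu(\sigma_v\mid\sigma_1,\dots,\sigma_{v-1})$.
\end{proof}

For ferromagnets we use the FKG inequality and the monotone coupling, in which all chains share their update sites and uniform variables.

\section{Stability of the self-avoiding walk recursion}\label{sec2}

This section is deterministic. Fix an integer $L\ge1$, a pinning $\tau$ of $\Lambda\subset V$ and a root $v\notin\Lambda$. Until Lemma \ref{sumR}, conditional expectations and norms refer to $\mu^\tau$.

\subsection{The recursion}

A \emph{walk} is a self-avoiding path $\gamma=(v_0,\dots,v_k)$ in $V\setminus\Lambda$ with $v_0=v$. Its length is $|\gamma|=k$, and we also write $\gamma$ for its vertex set. Its extensions by one step are denoted $\gamma u$. Following \cite{W}, let $\mu_\gamma$ be the Ising measure on $V\setminus(\Lambda\cup\{v_0,\dots,v_{k-1}\})$ with couplings $J$ and fields $h_u+a_\gamma(u)$, where
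\[
a_\gamma(u)=\sum_{w\in\Lambda}J_{uw}\tau_w+\sum_{j<k}J_{uv_j}\sgn(v_{j+1}-u),\qquad\sgn0=0.
\]
In particular $\mu_{(v)}=\mu^\tau$. For $|J|\le\beta$, the function $g_J(y)=\artanh(\tanh J\tanh y)$ satisfies $|g_J|\le\beta$ and $|g_J'|\le\psi\le\beta$. Define intervals by $I_\gamma=I$ if $|\gamma|=L$, and
\begin{equation}\label{intervals}
I_\gamma=a_\gamma(v_k)+\sum_{\gamma u}g_{J_{v_ku}}(h_u+I_{\gamma u})\qquad\text{if }|\gamma|=k<L.
\end{equation}
Each neighbour of $v_k$ contributes at most $\beta$ in absolute value, and $v_{k-1}$ contributes zero. Hence $I_\gamma\subset I$ when $|\gamma|\ge1$. By backward induction, \emph{$I_\gamma$ does not depend on the fields at the vertices of $\gamma$.} Let $\delta_v^\tau\le2b$ be the length of $I_{(v)}$.

Given a density $f$, define $x_\gamma$ and $m_{\gamma u}$ by
\[
\tanh(h_{v_k}+x_\gamma)=\frac{\mu_\gamma[f_\gamma\sigma_{v_k}]}{\mu_\gamma[f_\gamma]},\qquad m_{\gamma u}=\frac{\mu_{\gamma u}[f_\gamma\sigma_u]}{\mu_{\gamma u}[f_\gamma]}.
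\]

\begin{lemma}\label{exact}
For every walk, $x_\gamma=a_\gamma(v_k)+\sum_{\gamma u}\artanh(m_{\gamma u}\tanh J_{v_ku})$.
\end{lemma}

\begin{proof}
Let $u_1<\dots<u_d$ be the vertices extending $\gamma$, and $J_i=J_{v_ku_i}$. Let $w(\sigma)$ be the Ising weight on $V\setminus(\Lambda\cup\gamma)$ with fields $h+a_\gamma$. Put
\[
Z_i=\sum_\sigma f_\gamma(\sigma)w(\sigma)\exp\Big\{\sum_{j\le i}J_j\sigma_{u_j}-\sum_{j>i}J_j\sigma_{u_j}\Big\}.
\]
Since $f_\gamma$ does not depend on $\sigma_{v_k}$, we have $x_\gamma=a_\gamma(v_k)+\frac12\log(Z_d/Z_0)$. By the definition of $a_{\gamma u_i}$,
\[
\frac{Z_i}{Z_{i-1}}=\frac{\mu_{\gamma u_i}[f_\gamma e^{J_i\sigma_{u_i}}]}{\mu_{\gamma u_i}[f_\gamma e^{-J_i\sigma_{u_i}}]}=\frac{1+m_{\gamma u_i}\tanh J_i}{1-m_{\gamma u_i}\tanh J_i}.
\]
Multiplying over $i$ proves the lemma.
\end{proof}

\subsection{The stability estimate}

We measure the failure of the Gibbs property along walks by
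\[
R_v^\tau(f)=e^{4bL}\sum_{\gamma:\,0\le|\gamma|\le L}\beta^{|\gamma|}\|f-f_\gamma\|_1.
\]

\begin{proposition}\label{stable}
Let $f$ be a density and $\nu=f\mu^\tau$. Let $\nu_v$ and $\mu_v^\tau$ be the laws of $\sigma_v$. Then
\begin{align}
|\nu[\sigma_v]-\mu^\tau[\sigma_v]|&\le\delta_v^\tau+CR_v^\tau(f),\label{mean}\\
D_{KL}(\nu_v\|\mu_v^\tau)&\le2\mu^\tau[\Ent_vf]+C\delta_v^\tau\|f-1\|_1^2+CR_v^\tau(f)^2.\label{KL}
\end{align}
\end{proposition}

\begin{proof}
Abbreviate $\delta=\delta_v^\tau$ and $R=R_v^\tau$, and write $x(f)=x_{(v)}$.

\emph{Step 1: propagation of errors.} Suppose $|\gamma u|\le L$. At most $\Delta L$ edges leave $\gamma$. Both $\mu_{\gamma u}$ and the marginal of $\mu^\tau$ off $\gamma$ are obtained from the pinned model on $G-\gamma$ by multiplying by a weight whose ratio of maximum to minimum is at most $e^{2bL}$. For their relative density this ratio is at most $e^{4bL}$. Therefore
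\[
|m_{\gamma u}-\tanh(h_u+x_{\gamma u})|\le\frac{2\mu_{\gamma u}[|f_\gamma-f_{\gamma u}|]}{\mu_{\gamma u}[f_\gamma]}\le2e^{4bL}\|f-f_{\gamma u}\|_1,
\]
where we used $f_\gamma-f_{\gamma u}=(f-f_{\gamma u})_\gamma$.

Let $e_\gamma$ be the distance from $x_\gamma$ to $I_\gamma$. Lemma \ref{exact} shows that $e_\gamma=0$ if $|\gamma|=L$. The map $m\mapsto\artanh(m\tanh J)$ is $\beta\cosh^2\beta$-Lipschitz on $[-1,1]$. Comparing Lemma \ref{exact} with \eqref{intervals} gives, for $|\gamma|<L$,
\[
e_\gamma\le\beta\sum_{\gamma u}\big(e_{\gamma u}+Ce^{4bL}\|f-f_{\gamma u}\|_1\big).
\]
Thus $e_{(v)}\le CR(f)$. In particular $x(1)\in I_{(v)}$, and so
\begin{equation}\label{cavity}
|x(f)-x(1)|\le\delta+CR(f).
\end{equation}
Let $\bar\nu=f_v\mu^\tau$. Then $\bar\nu[\sigma_v]=\tanh(h_v+x(f))$, which differs from $\nu[\sigma_v]$ by at most $\|f-f_v\|_1$. This proves \eqref{mean}.

\emph{Step 2: making the boundary term multiplicative.} Consider the linear functional
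\[
T(F)=\mu^\tau[F_v\mid\sigma_v=1]-\mu^\tau[F_v\mid\sigma_v=-1],
\]
which vanishes on constants. For the density $f$, its two terms are $\bar\nu_v(\pm1)/\mu_v^\tau(\pm1)$. They lie in $[e^{-4b},e^{4b}]$, because $|x(f)|,|x(1)|\le b$, and their ratio is $e^{2(x(f)-x(1))}$. Hence
\[
C^{-1}|x(f)-x(1)|\le|T(f)|\le C|x(f)-x(1)|.
\]
This and \eqref{cavity} hold for every density. By homogeneity, $|T(F)|\le C(\delta\|F\|_1+R(F))$ for all $F\ge0$. Apply this to $F=(f-1)_\pm$. Since $(f_\gamma-1)_\pm$ does not depend on the spins in $\gamma$,
\[
\|F-F_\gamma\|_1\le2\|F-(f_\gamma-1)_\pm\|_1\le2\|f-f_\gamma\|_1.
\]
As $T(f)=T((f-1)_+)-T((f-1)_-)$, we obtain
\begin{equation}\label{tight}
|x(f)-x(1)|\le C\big(\delta\|f-1\|_1+R(f)\big).
\end{equation}

\emph{Step 3: entropy.} Put $z=x(f)-x(1)$. The function $\log(\bar\nu_v/\mu_v^\tau)$ equals $z\sigma_v$ plus a constant, so
\[
D_{KL}(\nu_v\|\mu_v^\tau)=D_{KL}(\nu_v\|\bar\nu_v)+D_{KL}(\bar\nu_v\|\mu_v^\tau)+z(\nu[\sigma_v]-\bar\nu[\sigma_v]).
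\]
The second term is at most $z^2/2$, since $(\log\cosh)''\le1$. By Pinsker's inequality, the third is at most $z^2/2+D_{KL}(\nu_v\|\bar\nu_v)$. Finally $D_{KL}(\nu_v\|\bar\nu_v)\le D_{KL}(\nu\|\bar\nu)=\mu^\tau[\Ent_vf]$. Now \eqref{KL} follows from \eqref{tight} and $\delta\le2b$.
\end{proof}

We return to $\mu$ and sum the errors. For $\nu=f\mu$, let $f^\tau$ be the density of $\nu^\tau$ with respect to $\mu^\tau$. Terms with $\nu(\tau)=0$ are omitted from sums weighted by $\nu(\tau)$.

\begin{lemma}\label{sumR}
For any density $f$ and any sets $\Lambda_v\subset V\setminus\{v\}$,
\[
\sum_{v\in V}\ \sum_{\tau\in\{-1,1\}^{\Lambda_v}}\nu(\tau)R_v^\tau(f^\tau)^2\le Ce^{10bL}\,\cV(\sqrt f).
\]
\end{lemma}

\begin{proof}
For $S$ disjoint from $\Lambda_v$, Fact \ref{basic}(b) gives
\begin{equation}\label{avg}
\sum_\tau\nu(\tau)\|f^\tau-f_S^\tau\|_{L^1(\mu^\tau)}^2\le8\mu[\Var_S\sqrt f].
\end{equation}
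If $S=\gamma$ and $|\gamma|\le L$, then by Fact \ref{basic}(c) this is at most $8e^{b(L+1)}\sum_{u\in\gamma}\mu[\Var_u\sqrt f]$. At most $\Delta^k$ walks of length $k$ start at a given vertex, and at most $(k+1)\Delta^k$ pass through it. Also $(\beta\Delta)^k\le e^{bL/e}$ for $k\le L$. Cauchy--Schwarz with weights $\beta^{|\gamma|}$ therefore bounds the sum by
\[
8e^b(L+1)^3e^{(9+2/e)bL}\,\cV(\sqrt f).
\]
This suffices since $2/e<1$.
\end{proof}

\section{Averaging the recursion over the random field}\label{sec3}

Let $\delta_v^\emptyset$ be the value of $\delta_v^\tau$ with no pinning. Let $\delta_v^*$ be its maximum over all pinnings that leave $v$ free. Define also
\[
\bar\delta_v=\sum_{\tau\in\{-1,1\}^{\{1,\dots,v-1\}}}\mu(\tau)\delta_v^\tau.
\]

\begin{proposition}\label{decay}
For arbitrary couplings in $[-\beta,\beta]$ and independent fields,
\[
\E\,\delta_v^\emptyset\le2b\big((\Delta-1)\kappa\big)^L,\qquad\E\,\bar\delta_v\le2b\big(2(\Delta-1)\kappa\big)^L,\qquad\E\,\delta_v^*\le2b\big((\Delta-1)\kappa_*\big)^L.
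\]
\end{proposition}

\begin{proof}
Fix $\tau$ and a walk $\gamma=(v_0,\dots,v_L)$. For $1\le j\le L$, let $q_j$ be the average of $\psi(h_{v_j}+x)$ over $x\in I_{(v_0,\dots,v_j)}$. If this interval is a point, take the value there. Put $W_\gamma^\tau=q_1\cdots q_L$. Iterating \eqref{intervals} and using $|g_J'|\le\psi$ gives
\[
\delta_v^\tau\le2\beta(\Delta-1)\sum_{|\gamma|=L}W_\gamma^\tau,
\]
where the sum has at most $\Delta(\Delta-1)^{L-1}$ terms.

The interval defining $q_j$ lies in $I$ and does not depend on $h_{v_0},\dots,h_{v_j}$. So $q_j$ does not depend on $h_{v_1},\dots,h_{v_{j-1}}$, and its expectation over $h_{v_j}$ alone is at most $\kappa$. Integrating $h_{v_1},h_{v_2},\dots,h_{v_L}$ in this order yields
\begin{equation}\label{path}
\E\big[W_\gamma^\tau\bigm|h_u,\ u\notin\{v_1,\dots,v_L\}\big]\le\kappa^L.
\end{equation}
This proves the first bound. For the second, use
\[
\mu(\tau)\le\sum_{s\in\{-1,1\}^L}\mu\big(\tau\bigm|(\sigma_{v_1},\dots,\sigma_{v_L})=s\big).
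\]
The right side does not depend on $h_{v_1},\dots,h_{v_L}$, and its sum over $\tau$ is $2^L$. So \eqref{path} gives $\E\sum_\tau\mu(\tau)W_\gamma^\tau\le(2\kappa)^L$. For the third bound, note that $W_\gamma^\tau\le\prod_j\sup_{x\in I}\psi(h_{v_j}+x)$ for every $\tau$, and that these factors are independent.
\end{proof}

\begin{lemma}\label{kappas}
We have $\kappa\le\kappa_*\le(1+2b)\kappa$.
\end{lemma}

\begin{proof}
The first inequality is clear. From $\psi(y)=\sinh(2\beta)/(\cosh2y+\cosh2\beta)$ we get $|\psi'|\le2\psi$. Writing $I=[-a,a]$ and integrating from both endpoints,
\[
\sup_{x\in I}\psi(y+x)\le\frac{\psi(y-a)+\psi(y+a)}2+\int_{-a}^a\psi(y+x)\,dx.
\]
Put $y=h_v$ and take expectations.
\end{proof}

\section{Poincar\'e inequality, tensorization of entropy and MLSI}\label{sec4}

We prove two inequalities for a fixed field, and then choose $L$.

\begin{proposition}\label{poincare}
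Suppose that $\sum_v\bar\delta_v\le1/2$, or that the model is ferromagnetic and $\sum_v\delta_v^\emptyset\le1/2$. Then $\Var g\le Cne^{10bL}\cV(g)$ for all $g$.
\end{proposition}

\begin{proof}
Let $\varphi$ be an eigenfunction of $\mathrm{Id}-P$ with eigenvalue $\gap$. In the ferromagnetic case we may take $\varphi$ increasing, by the following standard argument. Increasing functions span all functions, so some increasing $g$ of mean zero has a nonzero projection on this eigenspace. The projection is $\lim_{t\to\infty}e^{t\,\gap}e^{t(P-\mathrm{Id})}g$, which is increasing.

Change the sign of $\varphi$ if necessary so that $\mu(\varphi>0)\le1/2$. Set $f=\varphi_+^2/\mu[\varphi_+^2]$ and $\nu=f\mu$. Then $2d_{TV}(\nu,\mu)\ge1$. The inequality $(s_+-t_+)^2\le(s_+-t_+)(s-t)$ gives
\[
\cV(\varphi_+)\le n\mu[\varphi_+(\mathrm{Id}-P)\varphi],\qquad\text{so that}\qquad\cV(\sqrt f)\le n\,\gap.
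\]

Under the first hypothesis, couple $\nu$ and $\mu$ by revealing the spins in order, using an optimal coupling at each vertex. Both samples equal $\tau$ on $\{1,\dots,v-1\}$ with probability at most $\min\{\mu(\tau),\nu(\tau)\}$. Summing over the first disagreement,
\[
2d_{TV}(\nu,\mu)\le\sum_v\sum_\tau\min\{\mu(\tau),\nu(\tau)\}\,|\nu^\tau[\sigma_v]-\mu^\tau[\sigma_v]|.
\]
Apply \eqref{mean}, weighting its first term by $\mu(\tau)$ and its second by $\nu(\tau)$.

Under the second hypothesis $f$ is monotone, so $\nu$ and $\mu$ are stochastically ordered by FKG. An ordered coupling gives $2d_{TV}(\nu,\mu)\le\sum_v|\nu[\sigma_v]-\mu[\sigma_v]|$. Apply \eqref{mean} with no pinning.

In both cases, Cauchy--Schwarz and Lemma \ref{sumR} give
\[
1\le\tfrac12+C\big(ne^{10bL}\cdot n\,\gap\big)^{1/2}.
\]
Thus $(n\,\gap)^{-1}\le Cne^{10bL}$, as claimed.
\end{proof}

\begin{proposition}\label{entropy}
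There is $C_1=C_1(\beta,\Delta)$ such that, for every field and every $f\ge0$,
\[
\Ent f\le C_1e^{10bL}\cD(f)+C_1\Big(\sum_v\delta_v^*\Big)\Var\sqrt f.
\]
\end{proposition}

\begin{proof}
Assume $\mu[f]=1$. Let $\nu=f\mu$ and $\Lambda_v=\{1,\dots,v-1\}$. The chain rule gives
\[
\Ent f=\sum_v\ \sum_{\tau\in\{-1,1\}^{\Lambda_v}}\nu(\tau)D_{KL}(\nu_v^\tau\|\mu_v^\tau).
\]
Insert \eqref{KL}. Its first terms sum to $2\cD(f)$. For its second terms, \eqref{avg} with $S=V\setminus\Lambda_v$ gives $\sum_\tau\nu(\tau)\|f^\tau-1\|_1^2\le8\Var\sqrt f$. Its third terms sum to at most $Ce^{10bL}\cD(f)$, by Lemma \ref{sumR} and Fact \ref{basic}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\ell=\log(1/\lambda)$ and $\lambda_*=(\Delta-1)\kappa_*$.

Suppose first that $\lambda_*\le\lambda^{2/3}$. Take $L=\lceil3\ell^{-1}\log n\rceil$. By Proposition \ref{decay}, $\E\sum_v\delta_v^*\le2b/n$. So $C_1\sum_v\delta_v^*\le1/2$ with probability at least $1-C/n$. Since $\Var\sqrt f\le\Ent f$, the last term in Proposition \ref{entropy} can then be absorbed. This gives $\Ent f\le Cn^{30b/\ell}\cD(f)$.

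Suppose next that $\lambda_*>\lambda^{2/3}$. Lemma \ref{kappas} gives $\lambda_*\le e^{2b}\lambda$, so $\ell<6b$. Also $\lambda\ne\lambda_*$, so $\lambda=2(\Delta-1)\kappa$ unless the model is ferromagnetic. Take $L=\lceil2\ell^{-1}\log n\rceil$. By Proposition \ref{decay} and Markov's inequality, Proposition \ref{poincare} applies with probability at least $1-4b/n$. Use it for $g=\sqrt f$ in Proposition \ref{entropy}, together with $\delta_v^*\le2b$ and $\cV(\sqrt f)\le\cD(f)$. We obtain
\[
\Ent f\le Cn^2e^{10bL}\cD(f)\le Cn^{2+20b/\ell}\cD(f)\le Cn^{32b/\ell}\cD(f).
\]
So \eqref{AT} holds in both cases.

Expanding \eqref{AT} at $f=1+tg$ as $t\to0$ gives the bound on $\gap$. By convexity,
\begin{equation}\label{dissipation}
\Ent(Pf)\le\frac1n\sum_v\Ent f_v=\Ent f-\frac1n\cD(f),
\end{equation}
which gives the bound on $\rho_{LS}$. After $\lceil n\log(2n/\eps)\rceil$ steps every vertex has been updated, except with probability $\eps/2$. Conditionally on this event, the relative entropy is at most $4bn$ by Fact \ref{basic}(d). A further $C\rho_{LS}^{-1}\log(n/\eps)$ steps reduce it to $\eps^2/2$. Pinsker's inequality finishes the proof.
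\end{proof}

\section{Lower bounds on expanders}

We use Friedman's theorem \cite{F}. For fixed $\Delta\ge3$, it provides $\Delta$-regular graphs of every large even order whose nontrivial adjacency eigenvalues are at most $2\sqrt{\Delta-1}+o(1)$ in absolute value. This bound is eventually less than both $2\sqrt\Delta$ and $0.95\Delta$.

Let $Z$ be $h$ or $h+\xi$, with $\xi$ as in Remark \ref{eval}. Both are symmetric and log-concave, so $x\mapsto\PP(|Z|>x)$ is log-concave on $[0,\infty)$. Since $\PP(|Z|\le\beta)\ge\kappa$,
\begin{equation}\label{lc}
\PP(|Z|\le y\beta)\ge1-(1-\kappa)^y\ge1-e^{-\kappa y}\qquad\text{for all real }y\ge1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{lower}(1)]
Set $a=\eps/4$, $\eta=\eps^2/64$ and $\Delta_0=4\eta^{-3}$. By \eqref{lc} with $y=a\Delta$,
\[
\E\tanh(ab+h)=\PP(|h+\xi|\le ab)\ge1-e^{-(1+\eps)a}\ge(1+\eps)a-2a^2=a+8\eta.
\]
So with probability $1-o(1)$, we have $n^{-1}\sum_v\tanh(ab\pm h_v)\ge a+7\eta$ for both signs. Fix such a field.

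Let $A$ be the adjacency matrix of an expander as above. Write $M=\sum_v\sigma_v=mn$. Then $\sum_v((A\sigma)_v-\Delta m)^2\le4\Delta n$. If $m\in[a+\eta,a+3\eta]$, it follows that $(A\sigma)_v\ge a\Delta$ at all but $4n/(\Delta\eta^2)\le\eta n$ vertices. In this window, the expected increment of $M$ is
\[
\frac1n\sum_v\tanh\big(h_v+\beta(A\sigma)_v\big)-m\ge(a+7\eta)-2\eta-(a+3\eta)=2\eta.
\]
The increments of $M$ are bounded by $2$. A downward crossing of the window therefore contains at least $\eta n-1$ consecutive steps, all starting in the window, whose total increment is nonpositive. By Azuma's inequality and a union bound over the endpoints, this occurs by time $T$ with probability at most $T^2e^{-\eta^2(\eta n-1)/8}$.

Thus the chain started from all plus has $M>0$ up to time $e^{cn}$ with probability $1-o(1)$. In the same way, the chain started from all minus has $M<0$ up to that time. The claim follows.
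\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}(2)]
We use a rare region of weak field, as in the lattice lower bound of \cite{EEGP}. The distribution function of $|h|$ is concave on $[0,\infty)$. By \eqref{lc} and $\lambda\le1/2$,
\[
\PP(|h|\le b/80)\ge\frac{\PP(|h|\le b)}{80}\ge\frac{1-e^{-\lambda}}{80}\ge\frac\lambda{160}\ge\lambda^9.
\]
Let $k$ be the largest even integer not exceeding $\log n/(18\log(1/\lambda))$. Let $H$ be an expander on $k$ vertices as above. Each bisection of $H$ cuts at least $0.05\Delta k/4=\Delta k/80$ edges.

Let $G$ consist of $\lfloor n/k\rfloor$ disjoint copies of $H$ and some isolated vertices. Each copy has all $|h_v|\le b/80$ with probability at least $n^{-1/2}$, so with probability $1-o(1)$ some copy does. On that copy, let $M$ be the sum of the spins. Let $p$ be the smaller of the probabilities of the two constant configurations. Each configuration with $M=0$ has probability at most $pe^{-bk/40+bk/80}$. For $g=\mathbf 1_{M>0}$ we have $\Var g\ge p/2$ and $\cV(g)\le k\mu(M=0)$. As $b\ge120$,
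\[
n\,\gap\le2k\,2^ke^{-bk/80}\le2ke^{-bk/160}=n^{-\zeta/92160+o(1)}.\qedhere
\]
\end{proof}

\section{Almost linear mixing under WSM}

Constants in this section depend on $\beta,\Gamma,C_0$, and we take $\Delta=\max\{3,\lceil\Gamma(1)\rceil\}$. We work in continuous time, with each vertex updated at rate one.

\subsection{Disagreement clusters}

Given configurations $X,Y$, mark each edge $uw$ independently with probability $1-e^{-4J_{uw}}$. Call it \emph{open} if it is marked and $X_u=X_w\ne Y_u=Y_w$. Let $O$ be the set of open edges, and let $\cC_v$ be the vertex set of the open cluster of $v$.

Suppose that $X,Y$ are independent Gibbs samples on a set $W$, each with a fixed boundary condition. The weight of a feasible triple $(X,Y,O)$ is $\prod_ue^{h_u(X_u+Y_u)}$ times one factor for each edge $uw$. This factor is
\begin{itemize}
\item $2\sinh2J_{uw}$ if the edge is open;
\item $e^{-2J_{uw}}$ if it is closed and $X,Y$ disagree at both endpoints;
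\item $e^{J_{uw}(X_u+Y_u)(X_w+Y_w)/2}$ otherwise.
\end{itemize}
Consequently, exchanging $X$ and $Y$ on a cluster contained in $W$ preserves the weight. More generally, exchanging them on $S\subset W$ and closing the $j$ open edges that leave $S$ decreases the weight by a factor at most $e^{4\beta j}$.

\begin{lemma}\label{small}
There are constants $r,T_0,C,c>0$ with the following property. For every $v$ and $L$ there is a function $\eta_v$ of the field with $\E\eta_v\le Ce^{-cL}$. If $X,Y$ are the states at time $T_0$ of independent dynamics on a set $W\supset B_{L+r}(v)$, with any initial laws and boundary conditions, then $\PP(|\cC_v|>L\mid h)\le\eta_v$.
\end{lemma}

\begin{proof}
Choose $r$ such that $C_0e^{-r/C_0}\le1/(40D)$, where $D=\Gamma(2r+2)$. Choose $T_0$ so that the dynamics in any ball of radius $r$ is within $1/(80D)$ of equilibrium at time $T_0$. This can be done uniformly in the field, because an update in the monotone coupling gives the same spin in all chains with probability at least $1-\tanh b$.

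Let $A_u^\pm$ be the event that $X_u=\pm1$ and $\cC_u\not\subset B_r(u)$. For fixed marks, $A_u^+$ is increasing in $X$ and decreasing in $Y$. Under $\mu^+_{B_r(u)}\otimes\mu^-_{B_r(u)}$ its probability is $d_r(u)$. Indeed, by swapping, clusters inside the ball contribute zero to the mean of $X_u-Y_u$. On all other clusters $X_u-Y_u=2$.

For $u\in B_L(v)$, bound $X$ and $Y$ above and below by chains started from constant configurations and updated only in $B_r(u)$. This shows that $A_u^+\cup A_u^-$ is contained in an event $\hat A_u$ determined by the updates in $B_r(u)$ and the marks on edges meeting that ball. Its probability is at most
\[
p_u:=2d_r(u)+\frac1{20D},\qquad\text{where}\qquad\E p_u\le\frac1{10D}.
\]
For centres at mutual distances at least $2r+2$, the events $\hat A_u$ are independent given the field, and the variables $p_u$ are independent.

We may assume $m:=\lfloor L/D\rfloor\ge1$. If $|\cC_v|>L$, take a connected subset of $\cC_v$ of size $L+1$ containing $v$. In it we can choose $u_1=v,u_2,\dots,u_m$, each later point at distance exactly $2r+2$ from the set of its predecessors. All the events $\hat A_{u_i}$ occur. The set $\{u_i\}$ is connected in an auxiliary graph of degree at most $D$, so there are at most $(eD)^m$ possibilities for it. Let $\eta_v$ be the sum of $\prod_ip_{u_i}$ over these possibilities. Then $\E\eta_v\le(e/10)^m$.
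\end{proof}

\begin{lemma}\label{swap}
Let $\pi$ be $\mu_W^+$ or $\mu_W^-$. Let $\Q$ be the law of $(X,Y,O)$ for independent $X,Y\sim\pi$. For every function $f$ and every $v\in W$,
\[
\big|\Q[f(X)(X_v-Y_v);\,|\cC_v|\le L]\big|\le e^{o(L)}\sum_{u\in W}\|f-f_u\|_{L^1(\pi)},
\]
where $o(L)$ depends only on $\beta$ and $\Gamma$.
\end{lemma}

\begin{proof}
First we order every set $S$ of size at most $L$ so that each initial segment is joined to the rest of $S$ by at most $w=o(L)$ edges. Given $\theta>0$, choose $\ell$ with $\Gamma(\ell)<(1+\theta)^\ell$. For $x\in S$, there is $j<\ell$ with
\[
|S\cap B_{j+1}(x)|\le(1+\theta)|S\cap B_j(x)|.
\]
List $S\cap B_j(x)$ first, delete it from $S$, and repeat. Every cut in the resulting order has at most $\theta\Delta L+\Delta\Gamma(\ell)$ edges. Since $\theta$ is arbitrary, this gives $w=o(L)$.

Let $\tilde X$ be the configuration $X$ after swapping $\cC_v$. By invariance under the swap, the left side in the lemma is at most
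\[
\Q\big[|f(X)-f(\tilde X)|;\,X_v\ne Y_v,\ |\cC_v|\le L\big].
\]
We telescope along the order of $\cC_v$. For $j<|\cC_v|$, swap the first $j$ vertices and close the open edges across the cut. Call the result $(X',Y',O')$. The weight of $(X,Y,O)$ is at most $e^{4\beta w}$ times that of $(X',Y',O')$. The next step flips $X'$ at a vertex where it disagrees with $Y'$.

For given $j$, each triple has at most $\sum_{i\le w}\binom{\Delta L}i=e^{o(L)}$ preimages. To see this, explore the original cluster of $v$ by a fixed rule. At most $\Delta L$ edges are inspected. It suffices to record which inspections meet an edge of $O\setminus O'$, since this determines $O$, the cluster and the swapped set.

Write $X^u$ for $X$ flipped at $u$. The last display is therefore at most
\[
e^{o(L)}\sum_{u\in W}\Q\big[|f(X)-f(X^u)|;\,Y_u=-X_u\big].
\]
The probability $\pi(\sigma_u=-X_u)$ is at most $e^{4b}$ times the probability that an update of $X$ at $u$ flips the spin. So the term indexed by $u$ is at most $e^{4b}\|f-f_u\|_{L^1(\pi)}$.
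\end{proof}

\subsection{From local to global coalescence}

\begin{proof}[Proof of Theorem \ref{wsm}]
We may assume that $\eps<1$ and that $n$ is large. Take $L=\lceil K\log n\rceil$, with $K$ so large that $\E[\eta_v+d_L(v)]\le n^{-3}$ for all $v$. With probability at least $1-1/n$,
\begin{equation}\label{good}
\sum_v\big(\eta_v+d_L(v)\big)\le1/n.
\end{equation}
Fix such a field. Let $X_t^\pm$ be the monotonically coupled chains on $G$ started from the constant configurations. Fix $o\in V$, and put $B=B_L(o)$ and $W=B_{2L+r}(o)$. Note that $|W|=n^{o(1)}$.

\emph{Step 1: coalescence on $B$.} Run the dynamics for $\pi=\mu_W^+$ from all plus. Condition on every vertex of $W$ being updated before time $2\log n$, which fails with probability at most $1/n$. By Fact \ref{basic}(d) on $W$, the relative entropy at that time is at most $4b|W|$. By \eqref{dissipation} and convexity, it then decreases at rate at least $\cD(f)$. Here $f$ is the current density and $\cD$ refers to $\pi$.

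Put $T=2\log n+T_0+n^{\eps/2}$. At some time in $[2\log n+T_0,T]$ we must have $\cD(f)\le4b|W|n^{-\eps/2}$. By Fact \ref{basic}(a,b) and Cauchy--Schwarz,
\[
\sum_{u\in W}\|f-f_u\|_{L^1(\pi)}\le n^{-\eps/4+o(1)}.
\]
Both $f\pi$ and $\pi$ arise by running the dynamics for time $T_0$ from some initial law. For $v\in B$, Lemmas \ref{small} and \ref{swap} give
\[
\pi[f\sigma_v]-\pi[\sigma_v]=\Q[f(X)(X_v-Y_v)]\le2\eta_v+n^{-\eps/4+o(1)}.
\]
The chain restricted to $W$ dominates $X^+$, and the mean of $X_t^+(v)$ is nonincreasing in $t$. Also $\pi[\sigma_v]\le\mu^+_{B_L(v)}[\sigma_v]$. Hence the mean of $X_T^+(v)$ is at most $\mu^+_{B_L(v)}[\sigma_v]+n^{-\eps/4+o(1)}$. The corresponding lower bound holds for $X_T^-(v)$. Summing over $v\in B$ and using \eqref{good}, we find that $X_T^+=X_T^-$ on $B$ with probability at least $1/2$.

\emph{Step 2: persistence at $o$.} Let $Z^-_t\le Z_t^+$ be stationary chains for $\mu_B^-$ and $\mu_B^+$, driven by the same updates inside $B$. A chain on $G$ that lies between them at one time does so at all later times. This applies, in particular, to the chain on $G$ started from $Z_0^+$.

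By Step 1, each successive time interval of length $T$ makes all chains on $G$ agree on $B$ with probability at least $1/2$, independently of the other intervals. After one such success, both $X^+$ and $X^-$ lie between $Z^-$ and $Z^+$. Therefore
\[
\PP\big(X_{kT}^+(o)\ne X_{kT}^-(o)\mid h\big)\le2^{-k}+d_L(o).
\]
Take $k=\lceil2\log_2n\rceil$ and sum over $o$. By \eqref{good}, all chains have coalesced by time $kT$ with probability at least $1-2/n$. With probability $1-o(1)$, this uses at most $2nkT\le n^{1+\eps}$ updates, which proves the theorem.
\end{proof}

\end{document}
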